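\documentclass[pre,12pt,onecolumn]{revtex4}

\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{Closed-Form Hurst Exponent of Rupture Lines in Anisotropic Fibrous Sheets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Experiments on paper have given different Hurst exponents for rupture lines running along and across the fibers. We calculate this exponent for every direction of propagation, in a sheet with arbitrary elastic anisotropy and short-range disorder. In our model the crack faces open freely but resist sliding, through either a static or a viscous law. We solve both cases exactly to first order in the slope of the crack. The rupture line is self-affine, and its Hurst exponent $H$ equals the exponent of the slip profile behind the tip. It obeys $H\tan[\pi(H-1/2)]=\kappa$ for the static law and $\tan[\pi(H-1/2)]=\lambda$ for the viscous law, where $\kappa$ and $\lambda$ are explicit functions of the direction and the material constants. Every value between $1/2$ and $1$ occurs, and $H$ increases as the crack is turned away from the fibers. The formulas give relations between measurable quantities with no adjustable parameter.
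\end{abstract}

\maketitle

\section{Introduction}

A crack that crosses a disordered material leaves a rough trace, and the statistics of this trace carry information on how the material failed \cite{mand}. In a thin sheet the trace is a line $h(x)$. The line is called self-affine, with Hurst exponent $H$, when
\begin{equation}
\langle[h(x+\varepsilon)-h(x)]^2\rangle\sim\varepsilon^{2H}.
\end{equation}
Its rms width then grows as $\varepsilon^H$ and its power spectrum decays as $|k|^{-(2H+1)}$. A random walk has $H=1/2$.

Rupture lines in paper have larger exponents. Kert\'esz {\it et al.} \cite{kert} measured values between $0.63$ and $0.72$, and Salminen {\it et al.} \cite{sal} obtained about $0.6$ for cracks several meters long.

Menezes-Sobrinho, Couto and Ribeiro \cite{mcr} broke five kinds of paper along two orthogonal directions. For newsprint they found $H=0.65\pm0.02$ along the fibers and $H=0.73\pm0.02$ across them. They saw a probable difference in two other papers with aligned fibers, and none in the two papers without alignment. They attributed the effect to fiber orientation, by a qualitative argument. Alava {\it et al.} \cite{anz} later pointed out that it was unknown whether such variations come from the difficulty of the measurement or from a true dependence of $H$ on the material.

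The theory of crack paths rests on the principle of local symmetry \cite{gs} and on the first-order solution of Cotterell and Rice \cite{cr}, which Gao and Chiu \cite{gc} extended to anisotropic solids. Katzav {\it et al.} \cite{kat} added short-range disorder and obtained $H=1/2$ at small scales, followed by a crossover that is not self-affine. Ponson {\it et al.} \cite{pon} also derived $H=1/2$ and confirmed it for brittle sheets. Lines of minimal energy have the fixed exponent $2/3$ \cite{hh}, and simulations that include damage near the tip give values close to $0.7$ \cite{bmp,anz}.

Variable exponents have been obtained by putting long-range correlations into the material. Ansari-Rad {\it et al.} \cite{sahimi} did so in simulations of anisotropic media, and Dembin {\it et al.} \cite{dep} proved such a result for minimal surfaces in a fractional Brownian environment. We know of no derivation of a direction-dependent $H>1/2$ from fracture mechanics with short-range disorder.

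In this paper we give such a derivation. The ingredient we add is a resistance of the crack faces to sliding. Brener, Marchenko and Bouchbinder \cite{brener} showed that viscous friction changes the singularity at the tip of a straight shear crack. We show that, for an opening crack free to wander, a change of this kind also changes the order of the equation for the path and thereby fixes $H$. This gives a formula for all directions, where Ref.~\cite{mcr} compared two. The result concerns a model, and the only data we use are those of Ref.~\cite{mcr}.

Section II defines the model and reduces it to one scalar equation. Section III solves that equation and discusses the dependence on fiber orientation. Section IV gives the conclusions.

\section{Theoretical procedure}

We consider an infinite linear elastic sheet in plane stress, with arbitrary anisotropy and negligible inertia. The $x$ axis is the mean direction of the crack and need not be a symmetry axis. The crack is the curve $y=h(x)$, $x<a$. It starts from a straight notch, $h=0$ for $x\le0$, and its tip advances at speed $v=da/dt$. The distance behind the tip is $r=a-x$. As in Ref.~\cite{cr}, we work to first order in $h$.

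Let $\bm\delta(x,a)$ be the displacement jump across the crack. Its normal component is the opening $w$, and its component along the unit tangent $\bm\tau$ is the slip $u$. The remote load is the one under which a straight crack opens without slip,
\begin{equation}
\bm\delta_0=A\sqrt r\,{\bf e}_y .
\label{base}
\end{equation}
We require the slip caused by the deviation $h$ to have finite elastic energy. This means that its Fourier transform satisfies $\int|k|\,|u_k|^2dk<\infty$.

Microscopy shows long fibers protruding from torn paper edges \cite{mcr}. We picture the two faces as interlocked combs, which can be drawn apart but obstruct each other when moved sideways. We therefore assume that, outside a process zone of size $\ell$, the faces transmit only a tangential traction $f\bm\tau$. We treat two laws that contain no intrinsic length,
\begin{equation}
f=G_s\,\frac{u}{w^2}\quad\text{(static)},\qquad\qquad
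f=\eta\,\frac{\partial u}{\partial t}\quad\text{(viscous)}.
\label{laws}
\end{equation}
The static law is the first-order traction of a surface energy $\frac12G_s(u/w)^2$, which depends only on the direction of the jump. The viscous law is the usual low-rate description of bonds that break and form again \cite{schall}, a process suggested for paper in Ref.~\cite{mcr}. The positive constants $G_s$ and $\eta$ may depend on the direction of the crack. Neither law affects the straight crack (\ref{base}).

We show below that near the tip
\begin{equation}
u\simeq B(a)\,r^\beta,\qquad \beta=\tfrac12+\gamma,\qquad 0<\gamma<\tfrac12 .
\label{tip}
\end{equation}
We use local symmetry in its displacement form: in a homogeneous sheet the tip opens without slip. Disorder enters as a local shear perturbation, as in Refs.~\cite{kat,pon}. Specifically, the ratio $u/w$ of the near-tip fields at $r=\ell$ equals a small random function,
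\begin{equation}
\frac{B(a)\,\ell^\gamma}{A}=\xi(a).
\label{rule}
\end{equation}
Here $\xi$ is smooth and stationary, with zero mean and integrable covariance. Its spectral density $D(k)$ is then bounded and continuous, and we assume $D(0)>0$. Equations (\ref{base}), (\ref{laws}) and (\ref{rule}) define the model.

To obtain the slip we represent the crack by dislocations of density ${\bf b}=-\partial_x\bm\delta$. Write the stress as $\sigma_{iy}=\partial_x\Psi_i$ and $\sigma_{ix}=-\partial_y\Psi_i$. Stroh's solution \cite{stroh} for one dislocation at the origin, with Burgers vector ${\bf b}$, has the form
\begin{equation}
\bm\Psi=\frac1\pi\left[M\ln|x|+Q(y/x)\right]{\bf b}.
\end{equation}
The tensor $M$ is symmetric and positive definite and depends only on the elastic constants. In an isotropic sheet of Young modulus $E$ it is $E/4$ times the identity. The matrix function $Q$ is smooth and symmetric, with $Q(0)=0$.

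We need one more property of $Q$. At $y=0$ the condition $\sigma_{xy}=\sigma_{yx}$ reads $(M{\bf b})_x+(Q'(0){\bf b})_y=0$ for every ${\bf b}$. Since both matrices are symmetric,
\begin{equation}
Q'(0)\,{\bf e}_y=-M{\bf e}_x .
\label{ident}
\end{equation}

The force transmitted across the crack per unit of $x$ is the derivative of $\bm\Psi$ along it. Hence, for $x<a$,
\begin{equation}
\frac1\pi\,{\rm PV}\!\int_{-\infty}^a\frac{\partial}{\partial x}\left[M\ln|x-x'|+Q\!\left(\frac{h(x)-h(x')}{x-x'}\right)\right]{\bf b}(x')\,dx'=f\bm\tau\sqrt{1+h'^2}.
\label{exact}
\end{equation}
Let ${\cal H}$ be the Hilbert transform, with kernel $1/[\pi(x-x')]$, and let $\Lambda={\cal H}\partial_x$, whose Fourier symbol is $|k|$. All jumps are extended by zero to $r<0$. For powers so extended, a standard integral gives
\begin{equation}
\Lambda r^s=s\cot(\pi s)\,r^{s-1}\qquad(r>0,\ |{\rm Re}\,s|<1).
\label{power}
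\end{equation}
The straight crack has density $b_0{\bf e}_y$ with $b_0=A/(2\sqrt r)$. By Eq.~(\ref{power}) with $s=1/2$, ${\cal H}b_0=0$ on the crack, so Eq.~(\ref{exact}) holds at zeroth order.

Now put $\bm\delta=\bm\delta_0+\bm\delta_1$. Because ${\cal H}b_0=0$ for $x<a$,
\[
\frac1\pi\int\frac{h(x)-h(x')}{x-x'}\,b_0(x')\,dx'=-{\cal H}\big[(h-h(a))\,b_0\big](x).
\]
Using Eq.~(\ref{ident}), the first-order part of Eq.~(\ref{exact}) is therefore
\[
-M\Lambda\bm\delta_1+M{\bf e}_x\,\Lambda\big[(h-h(a))\,b_0\big]=f\,{\bf e}_x .
\]
We multiply by $M^{-1}$, take the $x$ component, and substitute $u=\delta_{1x}+h'A\sqrt r$. With $m=(M^{-1})_{xx}$, the result is
\begin{equation}
\Lambda u+mf=\Lambda u_*\quad(r>0),\qquad
u_*=A\left[h'(x)\sqrt r-\frac{h(a)-h(x)}{2\sqrt r}\right].
\label{scalar}
\end{equation}
The $y$ component only corrects the opening. First-order changes of $w$, $v$, $G_s$ or $\eta$ affect $f$ at second order, so Eq.~(\ref{scalar}) is closed. The two laws become
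\begin{equation}
mf=\kappa\,\frac ur,\quad\kappa=\frac{mG_s}{A^2};\qquad\qquad
mf=\lambda\,\frac{\partial u}{\partial a},\quad\lambda=m\eta v .
\label{param}
\end{equation}
Thus the anisotropy and the direction of the crack enter through a single number, $\kappa$ or $\lambda$.

\section{Theoretical Results}

Our main result is that the rupture line is self-affine with $H=\beta$. This exponent is the unique solution in $(1/2,1)$ of
\begin{align}
H\tan\left[\pi\left(H-\tfrac12\right)\right]&=\kappa\qquad\text{(static law)},\label{mainS}\\
\tan\left[\pi\left(H-\tfrac12\right)\right]&=\lambda\qquad\text{(viscous law)}.\label{mainV}
\end{align}
No expansion in $\kappa$, in $\lambda$ or in the anisotropy is involved.

To derive it, we first take $h=e^{px}$ with ${\rm Re}\,p>0$. Then $u=e^{pa}U(r)$ and $u_*=e^{pa}U_*(r)$, where
\begin{equation}
U_*(r)=A\left[p\sqrt r\,e^{-pr}-\frac{1-e^{-pr}}{2\sqrt r}\right].
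\end{equation}
We show for each law that, as $r\to0$,
\begin{equation}
U(r)=AC\,p^{1+\gamma}\,r^\beta+O(r),\qquad C>0,
\label{response}
\end{equation}
with $C$ depending only on $\gamma$. Dimensional analysis gives the power of $p$, but a full solution is needed to show that $C$ does not vanish.

For the static law we use the Mellin transform $\tilde U(s)=\int_0^\infty r^{-s-1}U\,dr$. For $|{\rm Re}\,s|<1/2$,
\[
\tilde U_*=Ap^{s+1/2}\left[\Gamma(\tfrac12-s)+\tfrac12\Gamma(-\tfrac12-s)\right]=-As\,\Gamma(-\tfrac12-s)\,p^{s+1/2}.
\]
Multiplying Eq.~(\ref{scalar}) by $r$ and using Eq.~(\ref{power}), we find
\begin{equation}
U(r)=\frac1{2\pi i}\int_{-i\infty}^{i\infty}\frac{s\cot\pi s}{\Delta(s)}\,\tilde U_*(s)\,r^s\,ds,\qquad\Delta(s)=s\cot\pi s+\kappa .
\label{mellin}
\end{equation}
The integrand decays exponentially in ${\rm Im}\,s$ because $|\arg p|<\pi/2$. This is the only solution of finite energy, since $\Lambda+\kappa/r$ is a positive operator.

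The zeros of $\Delta$ are located with the expansion $\pi s\cot\pi s=1+2\sum_{n\ge1}s^2/(s^2-n^2)$. The imaginary part of each term has the sign of $-{\rm Im}\,s^2$, so any zero is real or purely imaginary. On the imaginary axis $\Delta>0$. On $[0,1)$ the function $s\cot\pi s$ decreases strictly from $1/\pi$ to $-\infty$ and vanishes at $1/2$. The strip $0\le{\rm Re}\,s\le1$ therefore contains exactly one zero $\beta$. It is simple, lies in $(1/2,1)$, and obeys $\beta\tan\pi\gamma=\kappa$.

We now move the contour to ${\rm Re}\,s=1$, where the integral is $O(r)$. The pole of $\tilde U_*$ at $s=1/2$ is cancelled by the cotangent, so only $s=\beta$ contributes. Its residue gives Eq.~(\ref{response}) with
\begin{equation}
C=\frac{\kappa\beta\,\Gamma(-1-\gamma)}{|\Delta'(\beta)|}
=\frac{\pi\beta^2\cos\pi\gamma}{\Gamma(2+\gamma)\,(\pi\beta+\sin\pi\gamma\cos\pi\gamma)}>0 .
\label{CS}
\end{equation}

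For the viscous law, Eq.~(\ref{scalar}) reads $\Lambda U+\lambda(U'+pU)=\Lambda U_*$ for $r>0$, and we use the Wiener--Hopf method \cite{noble}. Define $\gamma\in(0,1/2)$ by $\tan\pi\gamma=\lambda$, and let $\hat U(z)=\int_0^\infty e^{-zr}U\,dr$. On the imaginary axis,
\begin{equation}
[\,|z|+\lambda(z+p)]\,\hat U=|z|\,\hat U_*+Y .
\label{WH}
\end{equation}
The unknown function $Y$ comes from $r\le0$ and is analytic for ${\rm Re}\,z<0$. The source is
\[
\hat U_*=\frac{A\sqrt\pi}{2}\,z^{-1/2}\,[V(z)-1],\qquad V(z)=\frac{z^{1/2}(z+2p)}{(z+p)^{3/2}} .
\]
The function $V$ is analytic outside the segment $[-p,0]$, and $V=1+p/(2z)+O(z^{-2})$ at infinity.

The kernel is factorized by integrals of the type known from the theory of the Cauchy process \cite{darling}. For $0<\nu<1$, let
\begin{equation}
\Phi_\nu(z)=\exp\int_0^\infty\ln(p\sin\pi\gamma+zt)\,\mu_\nu(t)\,dt,\qquad
\mu_\nu(t)=\frac{\pi^{-1}\sin\pi\nu}{t^2+2t\cos\pi\nu+1}.
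\end{equation}
This function is analytic and nonzero for ${\rm Re}\,z>0$. Since $\int_0^\infty\mu_\nu\,dt=\nu$ and $\int_0^\infty\mu_\nu\ln t\,dt=0$, it equals $z^\nu[1+O(|z|^{-1}\ln|z|)]$ at large $z$. On the imaginary axis,
\begin{equation}
\Phi_\beta(z)\,\Phi_{1-\beta}(-z)=[\,|z|+\lambda(z+p)]\cos\pi\gamma .
\label{factor}
\end{equation}
To check this, take $z=ik$ with $k>0$. Because $\mu_{1-\beta}(t)=\mu_\beta(-t)$, the logarithm of the left side is the integral of $\ln(p\sin\pi\gamma+ikt)\,\mu_\beta(t)$ over the whole real line. This logarithm is analytic in the lower half $t$ plane, and $\mu_\beta$ is the Poisson kernel of that half plane at the point $-e^{i\pi\beta}$. The integral is therefore $\ln(p\sin\pi\gamma+ke^{i\pi\gamma})$, as required. For $k<0$ one uses the upper half plane.

Dividing Eq.~(\ref{WH}) by $\Phi_{1-\beta}(-z)$ turns the source into
\[
F(z)=\frac{A\sqrt\pi}{2}\,p^\gamma g(-z/p)\,[V(z)-1],
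\]
where
\begin{equation}
g(q)=q^{1/2}\exp\left[-\int_0^\infty\ln(\sin\pi\gamma+qt)\,\mu_{1-\beta}(t)\,dt\right].
\end{equation}
Since $F=O(|z|^{\gamma-1})$, it splits as $F_++F_-$, where
\[
F_+(z)=\frac1{2\pi i}\int_{-i\infty}^{i\infty}\frac{F(\zeta)\,d\zeta}{z-\zeta}
\]
is analytic in the right half plane and $F_-$ is analytic in the left one. The two sides of
\[
\frac{\Phi_\beta(z)\,\hat U}{\cos\pi\gamma}-F_+=F_-+\frac{Y}{\Phi_{1-\beta}(-z)}
\]
then define an entire function of at most algebraic growth, that is, a polynomial. A nonzero polynomial would make $\hat U$ decay no faster than $|z|^{-\beta}$, and the energy would be infinite because $\beta<1$. Hence
\begin{equation}
\hat U=\cos(\pi\gamma)\,F_+/\Phi_\beta .
\end{equation}

The contour that defines $F_+$ can be closed on the left around $[-p,0]$. At large $z$ this gives $F_+=(2\pi iz)^{-1}\oint F\,d\zeta+O(z^{-2})$. In the loop integral we write $g=g(1)+[g-g(1)]$. The first part follows from the expansion of $V$ at infinity. The second is integrable at $\zeta=-p$ and can be collapsed onto the segment, on whose sides $V(-pq)=\pm iq^{1/2}(2-q)(1-q)^{-3/2}$. We obtain
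\[
F_+=\frac{A\sqrt\pi}{2}\,\frac{p^{1+\gamma}J}{z}+O(z^{-2}),\qquad
J=\frac{g(1)}2+\frac1\pi\int_0^1\frac{q^{1/2}(2-q)}{(1-q)^{3/2}}\,[g(1)-g(q)]\,dq .
\]
The function $g$ is positive and increasing, because
\[
\frac{qg'}{g}=\frac12-\int_0^\infty\frac{qt}{\sin\pi\gamma+qt}\,\mu_{1-\beta}(t)\,dt>\frac12-(1-\beta)=\gamma .
\]
It follows that $J>0$. Now set
\begin{equation}
C=\frac{\sqrt\pi\,J\cos\pi\gamma}{2\,\Gamma(1+\beta)}>0 .
\label{CV}
\end{equation}
Then $\hat U$ differs from the transform of $ACp^{1+\gamma}r^\beta e^{-pr}$ by $O(|z|^{-2-\beta}\ln|z|)$. This remainder is the transform of a continuously differentiable function that vanishes for $r\le0$. Equation (\ref{response}) is thus established for the viscous law as well.

A general path starting from the notch is a superposition of the modes $e^{px}$ along a line ${\rm Re}\,p>0$. By Eq.~(\ref{response}), the Laplace transforms of $B$ and $h$ satisfy $\hat B=ACp^{1+\gamma}\hat h$. The tip rule (\ref{rule}) becomes $C\ell^\gamma p^{1+\gamma}\hat h=\hat\xi$, whose solution is
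\begin{equation}
h(x)=\frac1{C\ell^\gamma\,\Gamma(1+\gamma)}\int_0^x(x-x')^\gamma\,\xi(x')\,dx' .
\label{path}
\end{equation}
The kernel of an increment of $h$ is square integrable because $\gamma<1/2$. Far from the notch the increments therefore become stationary, with power spectrum
\begin{equation}
S(k)=\frac{D(k)}{C^2\ell^{2\gamma}\,|k|^{2\beta+1}} .
\label{spec}
\end{equation}
The mean square increment is $\pi^{-1}\int(1-\cos k\varepsilon)S(k)\,dk$. Rescaling $k$ by $\varepsilon$ and using dominated convergence, we find for $\varepsilon\to\infty$
\begin{equation}
\langle[h(x+\varepsilon)-h(x)]^2\rangle\simeq\frac{D(0)}{C^2\ell^{2\gamma}\,\Gamma(2\beta+1)\sin\pi\beta}\;\varepsilon^{2\beta}.
\label{incr}
\end{equation}
Hence $H=\beta$, which proves Eqs.~(\ref{mainS}) and (\ref{mainV}).

The different measures of roughness give the same exponent. The mean square width in a window of length $\varepsilon$ is Eq.~(\ref{incr}) divided by $(2H+1)(2H+2)$, and for Gaussian $\xi$ the rescaled line tends to a fractional Brownian motion \cite{mvn}. The mean square slope, $(2\pi)^{-1}\int k^2S\,dk$, is finite because $2\gamma<1$. For weak disorder it stays small however long the crack is, consistent with the first-order treatment.

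The origin of the persistence can be seen in a crack that kinks by a small angle $\theta$ at $x=0$ and then runs straight. For this path $B(a)=AC\theta a^{-\gamma}/\Gamma(1-\gamma)$. With free faces ($\gamma=0$) the slip at the tip never decays, and it keeps steering the crack back to its original direction. Resisting faces screen that slip more and more as the kinked part lengthens, so a deviation is corrected only slowly.

We now make the dependence on direction explicit. Let the sheet be orthotropic, with Young moduli $E_\parallel$ along the preferred fiber direction and $E_\perp$ across it, and let $R=E_\parallel/E_\perp$. In these axes \cite{suo},
\[
M^{-1}=2\chi\,{\rm diag}\big(E_\parallel^{-1/2},E_\perp^{-1/2}\big),\qquad\chi^2=2s_{12}+s_{66}+2(E_\parallel E_\perp)^{-1/2},
\]
where $s_{12}$ and $s_{66}$ are the usual compliances. For a crack at an angle $\varphi$ to the fibers,
\begin{equation}
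m=\frac{e(\varphi)}{\sqrt{\det M}},\qquad e(\varphi)=R^{-1/4}\cos^2\varphi+R^{1/4}\sin^2\varphi .
\end{equation}
The traction at a distance $d$ ahead of the straight crack is $AM{\bf e}_y/(2\sqrt d)$. The crack closure integral then gives the energy release rate $\pi A^2M_{yy}/8$, which must equal the fracture energy $G$. Since $M_{yy}=m\det M$, Eq.~(\ref{param}) becomes
\begin{equation}
\kappa=\frac{\pi G_s}{8G}\,e(\varphi)^2,\qquad\lambda=\frac{\eta v}{\sqrt{\det M}}\,e(\varphi).
\label{angle}
\end{equation}
Together with Eqs.~(\ref{mainS}) and (\ref{mainV}), this gives $H(\varphi)$ for all directions.

To go further, suppose that $G$, $G_s$ and $\eta$ are each proportional to the number of fibers crossing a unit length of crack,
\[
N(\varphi)=\int_0^\pi|\sin(\alpha-\varphi)|\,\varrho(\alpha)\,d\alpha .
\]
Here $\varrho(\alpha)$ is the fiber length per unit area and unit angle. We take it to be even, $\pi$-periodic and nonincreasing on $[0,\pi/2]$. For $0\le\varphi\le\pi/2$,
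\[
N'(\varphi)=\int_0^{\pi/2}[\varrho(\varphi-\alpha)-\varrho(\varphi+\alpha)]\cos\alpha\,d\alpha\ge0,
\]
because $|\varphi-\alpha|\le\min(\varphi+\alpha,\pi-\varphi-\alpha)$. If $R>1$, then $e(\varphi)$ increases strictly on the same interval. Therefore $H$ increases strictly from $H_\parallel=H(0)$ to $H_\perp=H(\pi/2)$. For the viscous law this comparison is at equal speeds. In an isotropic sheet $H$ is independent of direction but still depends on the material. These are the trends reported in Ref.~\cite{mcr}.

Under the same supposition, the unknown constants of the face laws cancel in ratios. Define
\begin{equation}
Z=\frac{\tan[\pi(H_\perp-1/2)]}{\tan[\pi(H_\parallel-1/2)]}.
\end{equation}
Then
\begin{equation}
\frac{H_\perp}{H_\parallel}\,Z=\frac{E_\parallel}{E_\perp}\quad\text{(static)},\qquad\qquad
Z=\frac{v_\perp N_\perp}{v_\parallel N_\parallel}\sqrt{\frac{E_\parallel}{E_\perp}}\quad\text{(viscous)}.
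\label{ratio}
\end{equation}
For the static law the two principal exponents also determine all the others, through
\begin{equation}
\sqrt{\kappa(\varphi)}=\sqrt{\kappa_\parallel}\,\cos^2\varphi+\sqrt{\kappa_\perp}\,\sin^2\varphi .
\label{interp}
\end{equation}

Table I evaluates the left sides of Eq.~(\ref{ratio}) from the published exponents. For the three papers with aligned fibers, the static law implies a stiffness ratio a little below 2, an ordinary value for machine-made paper \cite{an}. For the other two it implies a ratio compatible with 1. The small difference $H_\perp-H_\parallel$ of silk paper need not mean weak anisotropy, because $H$ saturates near 1. The moduli and crack speeds of these samples were not reported, so the table shows plausibility and is not a test.

\begin{table}
\begin{center}
\begin{tabular}{lccccc}\hline\hline
Paper & aligned fibers & $H_\perp$ & $H_\parallel$ & $Z$ & $ZH_\perp/H_\parallel$\\ \hline
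newsprint & yes & $0.73\pm0.02$ & $0.65\pm0.02$ & $1.7\pm0.3$ & $1.9\pm0.5$\\
towel & yes & $0.78\pm0.02$ & $0.71\pm0.03$ & $1.6\pm0.4$ & $1.7\pm0.5$\\
silk & yes & $0.94\pm0.02$ & $0.90\pm0.01$ & $1.7\pm0.6$ & $1.8\pm0.7$\\
sulfite & no & $0.80\pm0.04$ & $0.77\pm0.04$ & $1.2\pm0.4$ & $1.3\pm0.6$\\
couche & no & $0.74\pm0.04$ & $0.74\pm0.03$ & $1.0\pm0.3$ & $1.0\pm0.4$\\
\hline\hline
\end{tabular}
\end{center}
\caption{Exponents measured in Ref.~\cite{mcr} for the vertical ($H_\perp$) and horizontal ($H_\parallel$) directions, and the combinations that enter Eq.~(\ref{ratio}). Errors are propagated to first order and added in quadrature.}
\end{table}

Finally, we calculate how two effects left out so far limit the scaling range. The first is a uniform stress $T$ parallel to the crack, which adds $-mTh'$ to the right side of Eq.~(\ref{scalar}). In the static problem this adds $-mT\,\Gamma(1-s)p^s/\Delta(s)$ to $\tilde U$. In the viscous problem it adds $-mTp/[(z+p)\Phi_{1-\beta}(p)]$ to $F_+$. In both cases
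\begin{equation}
\hat B=\big(ACp^{1+\gamma}-C_T\,mT\,p^{\beta}\big)\hat h,
\label{withT}
\end{equation}
with $C_T=\Gamma(1-\beta)/|\Delta'(\beta)|$ and $C_T=g(1)\cos(\pi\gamma)/\Gamma(1+\beta)$, respectively.

Equation (\ref{withT}) provides a check on both solutions. As $\gamma\to0$, each gives $C\to1/2$ and $C_T\to2/\sqrt\pi$. An isotropic sheet with stress intensity factors $K_I$ and $K_{II}$ has $m=4/E$, $A=8K_I/(E\sqrt{2\pi})$ and $B/A=K_{II}/K_I$. We then recover the formula of Cotterell and Rice \cite{cr},
\[
K_{II}=\frac12K_Ih'(a)-\sqrt{\frac2\pi}\;T\int_0^a\frac{h'(x)\,dx}{\sqrt{a-x}} .
\]

The second effect is a preference of the process zone for a particular direction. For a crack along a symmetry axis, it adds a term $c\,h'(a)$ to the left side of Eq.~(\ref{rule}). The spectrum becomes
\begin{equation}
S(k)=\frac{D(k)}{k^2\,\big|c+C(ik\ell)^\gamma\,[1-{\rm sgn}(T)\,(ik\ell_T)^{-1/2}]\big|^2},\qquad
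\ell_T=\left(\frac{AC}{C_T\,mT}\right)^2 .
\label{cross}
\end{equation}
This holds for $c\ge0$ and $T\le0$. The path is then stable, because $p^\gamma$ and $p^{\gamma-1/2}$ have positive real parts for ${\rm Re}\,p>0$. The exponent $H=\beta$ governs the range $\ell\ll\varepsilon\ll\min(\ell_T,\ell_c)$, where $\ell_c=\ell\,(C/c)^{1/\gamma}$. The range is unbounded when $T=c=0$, and it disappears when $c$ is comparable to $C$. For $T=0$ and constant $D$, the local slope of Eq.~(\ref{cross}) gives the effective exponent
\begin{equation}
H_{\rm eff}(k)=\frac12+\gamma\,{\rm Re}\,\frac{C(ik\ell)^\gamma}{c+C(ik\ell)^\gamma},
\end{equation}
which for $c>0$ drifts slowly from $\beta$ to $1/2$ as the scale increases.

\section{Conclusion}

We have calculated the Hurst exponent of a crack whose faces resist sliding, for any elastic anisotropy and any direction of propagation. The exponent equals that of the slip profile behind the tip and is given by Eqs.~(\ref{mainS}), (\ref{mainV}) and (\ref{angle}). A true scaling exponent can therefore vary continuously with the material and with the direction, even when the disorder has short range. The random walk of the usual theory is the limit of freely sliding faces.

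The derivation is exact within the first-order model, but we have not shown that real paper obeys that model. The face laws and the tip rule are assumptions. Inertia, normal bridging outside the process zone and disorder in the wake are omitted, and the results apply only over distances where the faces remain engaged. The viscous law makes $H$ rise from $1/2$ with the crack speed, as in the conjecture discussed in Ref.~\cite{mcr}. Mallick {\it et al.} \cite{mallick}, however, found a slightly larger exponent for slow cracks than for fast ones. This speaks against a constant $\eta$ for their paper and is closer to the static law, in which the speed does not appear.

Measuring the two Young moduli and the two principal Hurst exponents on the same sheets would test the static relation in Eq.~(\ref{ratio}) without any fitting. Cracks grown in pure opening at oblique angles would test Eq.~(\ref{interp}).

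\end{document}
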